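\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title{Good Elliptic Curves in One-Parameter Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11G05, 11D75, 11J25}

\begin{abstract}
An elliptic curve over $\Q$ is called good when the sixth power of its conductor is smaller than $\max\{|c_4^3|,c_6^2\}$, computed on a global minimal model. We prove that every family which is semistable over $\Q[t]$ and attains equality in the polynomial Szpiro inequality has infinitely many good specializations at integers, with the same torsion subgroup as the family. This follows from a general theorem: for every polynomial $f$ with $d\geq2$ distinct roots, over any number field, the $\epsilon$ cannot be removed from the inequality $\rad f(n)\gg H(n)^{d-1-\epsilon}$ predicted by the $ABC$ conjecture. The results are unconditional, and we give an explicit rate.
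\end{abstract}
\maketitle

\section{Introduction}

An \textit{$ABC$ triple} consists of coprime nonzero integers with $a+b=c$. It is called \textit{good} when $\rad(abc)<\max\{|a|,|b|,|c|\}$. Masser and Oesterl\'e \cite{Oe} conjectured that only finitely many triples remain once the radical is raised to any fixed power $1+\epsilon>1$. The $\epsilon$ is needed: Stewart and Tijdeman \cite{ST} found infinitely many triples with
\begin{equation}\label{eq:ST}
c>\rad(abc)\exp\!\left(\kappa\sqrt{\log c}\big/\log\log c\right)
\end{equation}
for a constant $\kappa>0$, whose value has since been improved \cite{Br}.

For an elliptic curve $E/\Q$, let $N_E$ be its conductor and put $\mathcal H(E)=\max\{|c_4^3|,c_6^2\}$, where $c_4$ and $c_6$ come from a global minimal model. The $ABC$ conjecture is equivalent to the modified Szpiro conjecture $\mathcal H(E)\ll_\epsilon N_E^{6+\epsilon}$ \cite{Oe}, and $E$ is called \textit{good} when $\mathcal H(E)>N_E^6$. Infinitely many good curves were found by Masser \cite{Ma} among curves with full $2$-torsion, by Bennett and Yazdani \cite{BY} on twists of $X(6)$, and by Barrios \cite{Ba} for each of the fifteen possible torsion subgroups. Each construction uses special features of the family at hand. This leaves the question of which families contain infinitely many good curves.

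In this article, we treat the integer specializations of all families
\[
\EE:y^2=x^3+A(t)x+B(t),
\]
where $A,B\in\Z[t]$ are coprime in $\Q[t]$ and not both constant. We call these \textit{semistable families}. Let $\mu$ be the number of distinct roots of $4A^3+27B^2$, and define the \textit{Szpiro ratio} of $\EE$ by
\[
\sigma(\EE)=\frac{\max\{3\deg A,\,2\deg B\}}{\mu-1}.
\]
One always has $\mu\geq2$ and $\sigma(\EE)\leq6$ (Lemma \ref{lem:mason}). Throughout, we write
\[
\Phi(X)=\frac{(\log\log X)^{1/2}}{(\log\log\log X)^{3/2}}.
\]

\begin{introthm}\label{thm:1}
Let $\EE$ be a semistable family. There are $\kappa>0$ and infinitely many positive integers $n$ whose specialization $E=\EE_n$ satisfies
\[
\mathcal H(E)>N_E^{\sigma(\EE)}\exp\!\left(\kappa\Phi(N_E)\right)\qquad\text{and}\qquad E(\Q)_{\tors}\cong\EE(\Q(t))_{\tors}.
\]
In particular, if $\sigma(\EE)=6$, then infinitely many of the $\EE_n$ are good.
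\end{introthm}

Under the $ABC$ conjecture the exponent $\sigma(\EE)$ is optimal, so the families with $\sigma(\EE)=6$ are the only ones with infinitely many good integer specializations (Corollary \ref{cor:converse}). Theorem \ref{thm:1} assumes nothing about the fields over which the singular fibers are defined. For instance, it produces infinitely many good curves in the family
\begin{equation}\label{eq:birch}
y^2=x^3-3t(t^9+6t^6+15t^3+12)x+(2t^{15}+18t^{12}+72t^9+144t^6+135t^3+27),
\end{equation}
whose discriminant is an irreducible sextic.

Behind Theorem \ref{thm:1} is a statement about arbitrary polynomials. If $f\in\Z[x]$ has $d$ distinct roots, then the $ABC$ conjecture implies
\begin{equation}\label{eq:GL}
\rad f(n)\gg_{f,\epsilon}|n|^{d-1-\epsilon}\qquad(f(n)\neq0),
\end{equation}
by work of Elkies \cite{El}, Langevin \cite{La}, and Granville \cite{Gr}. The exponent $d-1$ is attained by taking for $n$ a root of $f$ modulo a large prime power; compare \cite{Gr,BEG}. That argument shows only that $\rad f(n)/n^{d-1}$ is bounded along a sequence. This does not suffice to produce good curves, nor to show that the $\epsilon$ in \eqref{eq:GL} is needed. More is known for special polynomials such as $x(x-1)$, where one can take $n$ to be a power of a fixed integer \cite{GT}. We know of no such result for a general $f$. In the next theorem, $H$ is the height relative to $K$, so that $H(n)=|n|$ for a nonzero $n\in\Z$ when $K=\Q$.

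\begin{introthm}\label{thm:2}
Let $K$ be a number field with ring of integers $\OO$, and let $f\in\OO[x]$ have exactly $d\geq2$ distinct roots. There are $\kappa>0$ and infinitely many $n\in\OO$ with
\[
\rad f(n)<H(n)^{d-1}\exp\!\left(-\kappa\Phi(H(n))\right).
\]
\end{introthm}

Here is the idea when $K=\Q$. We want a root $n$ of $f$ modulo $q$ for which $n/q$ is much smaller than $1/\rad(q)$. We cannot locate any single point $n/q$ in $\R/\Z$. However, switching between two roots of $f$ at each of $r$ primes produces $2^r$ such points. They form a cube, and its edges can be prescribed by varying one exponent in $q$. A set containing a translate of every cube must be large, wherever the translates lie. A second moment estimate then shows that deleting a suitable divisor from $q$ moves one of the points close to $0$.

Viewing these points as a set on which multiplication acts is in the spirit of Furstenberg's theorem \cite{Fu}, its use by Einsiedler and Kleinbock \cite{EK}, and its effective form \cite{BLMV}, although we use none of those results. The choice of divisors follows \cite{ST}.

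We also consider rational parameters. This lets us prescribe torsion as a Galois module.

\begin{introthm}\label{thm:3}
Let $E_0/\Q$ be an elliptic curve and let $m\in\{2,3\}$. There are infinitely many good elliptic curves $E/\Q$ with $E[m]\cong E_0[m]$ as Galois modules, and $\mathcal H(E)/N_E^6$ is unbounded among them.
\end{introthm}

Our results have two limitations. First, the gain in Theorem \ref{thm:2} exceeds every power of $\log\log H(n)$, but it is far below the gain in \eqref{eq:ST}, and we do not expect it to be optimal. Second, we prove the analogue of Theorem \ref{thm:2} for a binary form only qualitatively, and only when the form has a factor of degree at most four. We prove nothing about upper bounds for $\mathcal H(E)$ or $c$; see \cite{Pa1,Pa2} for recent work in that direction.

Section \ref{sec:fam} relates the invariants of a family to those of its specializations. Theorems \ref{thm:2}, \ref{thm:1}, and \ref{thm:3} are proved in Sections \ref{sec:poly}, \ref{sec:good}, and \ref{sec:forms}, respectively.

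\section{Preliminaries}

We refer to \cite{Si} for standard facts on elliptic curves. Implied constants may depend on the field and the polynomials under consideration. For large $X$, the function $\Phi$ is increasing and unbounded, and $\Phi(X^C)\sim\Phi(X)$ for each fixed $C>0$.

Let $K$ be a number field of degree $k$ with ring of integers $\OO$. We write $\Nm$ for the norm of a fractional ideal and put $\Nm\alpha=\Nm(\alpha\OO)$. The letter $\tau$ runs over the $k$ embeddings of $K$ into $\mathbb C$. For a nonzero $\alpha\in\OO$, let
\[
\rad\alpha=\prod_{\mathfrak p\mid\alpha}\Nm\mathfrak p\qquad\text{and}\qquad H(\alpha)=\prod_\tau\max\{1,|\tau\alpha|\}.
\]
If $f\in\OO[x]$ has degree $d$, then $\Nm f(n)\ll H(n)^d$.

We give $K_\R=K\otimes_\Q\R$ the norm $\|x\|=\max_\tau|\tau x|$ and the Haar measure $\vol$ for which $\OO$ has covolume one. A ball of radius $\eta$ has volume $C_0\eta^k$, where $C_0>0$ depends only on $K$. The torus
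\[
\TT=K_\R/\OO
\]
inherits a distance and a probability measure, and balls of radius less than $\frac12$ inject into it. Multiplication by a nonzero element of $\OO$ is a surjective endomorphism of $\TT$, so it is measure preserving.

\begin{lemma}\label{lem:ideal}
There is a constant $C_1\geq1$ such that the following hold for each nonzero fractional ideal $\mathfrak a$ of $K$.

$(1)$ The ball $\|x\|\leq C_1(\Nm\mathfrak a)^{1/k}$ contains a fundamental domain for $\mathfrak a$.

$(2)$ If $\mathfrak a$ is principal, then it has a generator $\alpha$ with $C_1^{-1}\leq|\tau\alpha|(\Nm\mathfrak a)^{-1/k}\leq C_1$ for all $\tau$.
\end{lemma}

\begin{proof}
Minkowski's theorem gives a nonzero $\alpha\in\mathfrak a$ with $\|\alpha\|\ll(\Nm\mathfrak a)^{1/k}$. The product of $\alpha$ with a fixed fundamental parallelepiped for $\OO$ is a fundamental domain for $\alpha\OO\subseteq\mathfrak a$, and hence contains one for $\mathfrak a$. This proves $(1)$. Part $(2)$ follows from Dirichlet's unit theorem.
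\end{proof}

\section{Families of Elliptic Curves}\label{sec:fam}

Let $\EE$ be a semistable family. We put $P=4A^3+27B^2$ and $D=\max\{3\deg A,2\deg B\}$. Since $A$ and $B$ are coprime and not both constant, the polynomials $A$, $B$, and $P$ are nonzero and the $j$-invariant of $\EE$ is not constant. Moreover, $\gcd(A(n),B(n))$ divides a fixed positive integer for all $n\in\Z$.

\begin{lemma}\label{lem:mason}
We have $D\leq6(\mu-1)$. In particular, $\mu\geq2$ and $0<\sigma(\EE)\leq6$.
\end{lemma}

\begin{proof}
By the Mason--Stothers theorem \cite{Sto}, $ABP$ has at least $D+1$ distinct roots. It has at most $D/3+D/2+\mu$ of them.
\end{proof}

\begin{lemma}\label{lem:spec}
Let $\rho$ be a positive integer. If $E:y^2=x^3+\alpha x+\beta$ is an elliptic curve with $\alpha,\beta\in\Z$ and $\gcd(\alpha,\beta)\mid\rho$, then
\[
\mathcal H(E)\asymp_\rho\max\{|\alpha|^3,\beta^2\}\qquad\text{and}\qquad N_E\asymp_\rho\rad(4\alpha^3+27\beta^2).
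\]
\end{lemma}

\begin{proof}
A global minimal model has $c_4=-48\alpha/u^4$ and $c_6=-864\beta/u^6$ for some positive integer $u$. Thus $u^4\mid864\rho$, which gives the first estimate.

Let $p\nmid6\rho$ be a prime. If $p\nmid4\alpha^3+27\beta^2$, then $E$ has good reduction at $p$. Otherwise $p\nmid\alpha$, so the reduction is multiplicative and $p$ divides $N_E$ exactly once. Each of the remaining primes has conductor exponent at most $8$.
\end{proof}

\begin{lemma}\label{lem:tors}
There is an arithmetic progression such that $\EE_n(\Q)_{\tors}\cong\EE(\Q(t))_{\tors}$ for all large $n$ in it.
\end{lemma}

\begin{proof}
By Mazur's theorem \cite{Mz}, $\EE_n(\Q)_{\tors}$ is killed by $2520$. Torsion injects under specialization at a smooth fiber, so the same holds for $\EE(\Q(t))_{\tors}$.

Schinzel \cite{Sc} showed that a polynomial which is irreducible over $\Q(t)$ stays irreducible over $\Q$ for all $t$ in some arithmetic progression. We apply this to the minimal polynomial of a primitive element of $\Q(t)(\EE[2520])$. For all large $n$ in the resulting progression, specialization identifies the Galois images on $\EE[2520]$ and $\EE_n[2520]$. It therefore identifies their groups of fixed points.
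\end{proof}

\section{Polynomial Values with Small Radical}\label{sec:poly}

In this section we prove Theorem \ref{thm:2}. We begin with two lemmas on the torus $\TT$. The first is the averaging argument familiar from Szemer\'edi's cube lemma, used in the opposite direction.

\begin{lemma}\label{lem:cube}
Let $X\subseteq\TT$ be measurable and let $r\geq1$. There are $\delta_1,\ldots,\delta_r\in\TT$ such that
\[
\vol\Big\{x\in\TT: x+\sum_{i=1}^r\varepsilon_i\delta_i\in X\text{ for all }\varepsilon\in\{0,1\}^r\Big\}\leq\vol(X)^{2^r}.
\]
\end{lemma}

\begin{proof}
For measurable $Y\subseteq\TT$, Fubini's theorem gives $\int_\TT\vol(Y\cap(Y-\delta))\,d\delta=\vol(Y)^2$. Starting from $X_0=X$, we may therefore choose $\delta_i$ so that $X_i=X_{i-1}\cap(X_{i-1}-\delta_i)$ has volume at most $\vol(X_{i-1})^2$. The set in the statement is $X_r$.
\end{proof}

The second lemma is an overlap estimate of a kind that is standard in metric Diophantine approximation \cite{Ha}. We put $C_2=(1+C_1)^k$.

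\begin{lemma}\label{lem:dilate}
Suppose $\pi_1,\ldots,\pi_s\in\OO$ generate distinct prime ideals of norm at least $9^k$. For an integer $w\geq1$, let
\[
\mathcal V=\{\pi_1^{a_1}\cdots\pi_s^{a_s}:0\leq a_i<w\}.
\]
If $\mathcal B\subseteq\TT$ is a ball of radius $\eta<\frac12$, then
\[
\vol\{x\in\TT:Vx\notin\mathcal B\text{ for all }V\in\mathcal V\}\leq\frac{C_22^s}{\eta^kw^s}.
\]
\end{lemma}

\begin{proof}
Let $\beta=C_0\eta^k$, let $x$ be uniformly distributed on $\TT$, and let $Z$ be the number of $V\in\mathcal V$ with $Vx\in\mathcal B$. The mean of $Z$ is $\beta w^s$.

Fix $V=\prod\pi_i^{a_i}$ and $V'=\prod\pi_i^{a_i'}$. Write $V=ga$ and $V'=gb$, where $g,a,b\in\mathcal V$ and $a,b$ are coprime. By symmetry, assume $\Nm a\leq\Nm b$. The pair $(Vx,V'x)$ has the same distribution as $(ax,bx)$. Conditionally on $bx$, the point $x$ is uniform on a coset of $b^{-1}\OO/\OO$. Multiplication by $a$ permutes this group, so $ax$ is also uniform on such a coset.

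We bound the proportion of this coset that lies in $\mathcal B$. Attach to each of its points in $\mathcal B$ the fundamental domain for $b^{-1}\OO$ given by Lemma \ref{lem:ideal}. Lifted to $K_\R$, these domains are disjoint, have volume $1/\Nm b$, and lie in a ball of radius $\eta+C_1(\Nm b)^{-1/k}$. The proportion is thus at most
\[
C_0\left(\eta+C_1(\Nm b)^{-1/k}\right)^k\leq\beta+C_0C_2(\Nm b)^{-1/k}.
\]
Now $(\Nm b)^{-1/k}\leq(\Nm ab)^{-1/(2k)}\leq3^{-\sum|a_i-a_i'|}$. Hence the events $Vx\in\mathcal B$ and $V'x\in\mathcal B$ have covariance at most $\beta C_0C_23^{-\sum|a_i-a_i'|}$. Since $\sum_{j\in\Z}3^{-|j|}=2$, the variance of $Z$ is at most $\beta C_0C_22^sw^s$. By Chebyshev's inequality, the probability that $Z=0$ is at most $C_0C_22^s/(\beta w^s)$.
\end{proof}

\begin{theorem}\label{thm:poly}
Let $f\in\OO[x]$ have exactly $d\geq2$ distinct roots. There are $\kappa>0$ and infinitely many $n\in\OO$ with $f(n)\neq0$ and
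\[
\rad f(n)<H(n)^{d-1}\exp\!\left(-\kappa\Phi(H(n))\right).
\]
If $K=\Q$, then $n$ may be taken positive and in any prescribed residue class.
\end{theorem}

\begin{proof}
Constant factors can be absorbed by decreasing $\kappa$. If $f_0\in\OO[x]$ has the same roots as $f$, all simple, then $f$ divides a nonzero constant multiple of a power of $f_0$ in $\OO[x]$, so $\rad f(n)\ll\rad f_0(n)$. We may thus assume that $f$ is separable of degree $d$. The assertion on residue classes follows by applying the rest of the theorem to a polynomial $f(ux+v)$ with $u\geq1$.

\medskip
\textbf{Step 1. The primes and the parameters.} Let $L/\Q$ be a finite Galois extension containing the roots of $f$ and the Hilbert class field of $K$. Let $\mathcal P$ be the set of primes $p\geq\max\{9,2C_1\}^k$ that split completely in $L$ and are coprime to the leading coefficient and the discriminant of $f$.

For each $p\in\mathcal P$, choose one prime of $K$ above $p$. It is principal, it has norm $p$, and the completion of $\OO$ there is $\Z_p$. By Lemma \ref{lem:ideal}, it has a generator $\pi$ with
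\begin{equation}\label{eq:gen}
2\leq|\tau\pi|\leq C_1p\qquad\text{for all }\tau.
\end{equation}
When $K=\Q$, we take $\pi=p$. The polynomial $f$ has $d$ roots in this completion, and they are distinct modulo $\pi$. We fix two of them, $\theta_\pi$ and $\theta'_\pi$.

Let $s$ be a large integer, and let $y$ be the $2s$-th element of $\mathcal P$. By Chebotarev's theorem, $y\ll s\log s$. Define $w$, $\eta>0$, and $M$ by
\[
w=8y,\qquad\eta^k=\frac{4C_2}{(4y)^s},\qquad M=\frac{s\,(C_1y)^{sw}}{\eta}.
\]
Let $r$ be the least positive integer with $2^{2^r}\geq M^k/C_0$. Then
\begin{equation}\label{eq:sizes}
\log M\ll s^2\log^2s\qquad\text{and}\qquad r\ll\log s.
\end{equation}
Since $s$ is large, we have $\eta<\frac15$, $M>2$, and $r+1\leq s$. Let
\[
\gamma,\quad\pi_1,\ldots,\pi_s,\quad\lambda_1,\ldots,\lambda_r
\]
be the generators attached to the first $1+s+r$ elements of $\mathcal P$. Their norms are at most $y$, and $\gamma$ does not depend on $s$. We write $\ell_i=\Nm\lambda_i$.

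\medskip
\textbf{Step 2. Cubes of roots.} Let $G=\prod_i(\ell_i-1)$, and let $h_i$ be the valuation of $\gamma^G-1$ at $\lambda_i$. Then $h_i\geq1$, and $h_i$ is finite by \eqref{eq:gen}. Let $j_i$ be the least positive integer with $\ell_i^{j_i}\geq(C_1M)^k$. Put
\[
m_i=h_i+j_i\qquad\text{and}\qquad J=\prod_{i=1}^r\ell_i^{j_i}.
\]
Let $U_i$ be the group of classes modulo $\lambda_i^{m_i}$ that are congruent to $1$ modulo $\lambda_i^{h_i}$. Since $\ell_i$ is odd, $U_i$ is cyclic of order $\ell_i^{j_i}$ and is generated by $\gamma^G$. These orders are pairwise coprime. Consequently,
\begin{equation}\label{eq:onto}
\gamma^{Ge}\text{ runs over }U_1\times\cdots\times U_r\text{ as $e$ runs over the integers in }(J,2J].
\end{equation}
For such $e$, define
\[
q_e=\gamma^{Ge}\,(\pi_1\cdots\pi_s)^w\,\lambda_1^{m_1}\cdots\lambda_r^{m_r}.
\]
Given $\varepsilon\in\{0,1\}^r$, choose $n(e,\varepsilon)\in\OO$ that is congruent to
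\[
\theta_\gamma\bmod\gamma^{Ge},\qquad\theta_{\pi_i}\bmod\pi_i^w,\qquad\theta_{\lambda_i}+\varepsilon_i(\theta'_{\lambda_i}-\theta_{\lambda_i})\bmod\lambda_i^{m_i}
\]
for all $i$. Then $q_e\mid f(n(e,\varepsilon))$, and $\xi(e,\varepsilon)=n(e,\varepsilon)/q_e$ is a well-defined point of $\TT$. By the Chinese remainder theorem,
\begin{equation}\label{eq:cube}
\xi(e,\varepsilon)=\xi(e,0)+\sum_{i=1}^r\varepsilon_i\delta_i(e),\qquad\delta_i(e)=\frac{z_i(e)}{\lambda_i^{m_i}},
\end{equation}
where $z_i(e)\in\OO$ satisfies
\[
z_i(e)\equiv(\theta'_{\lambda_i}-\theta_{\lambda_i})\left(q_e/\lambda_i^{m_i}\right)^{-1}\pmod{\lambda_i^{m_i}}.
\]
The right side is $\gamma^{-Ge}$ times a unit that does not depend on $e$. By \eqref{eq:onto}, the tuple $(\delta_1(e),\ldots,\delta_r(e))$ therefore runs over a full product of cosets of the groups $\lambda_i^{-j_i}\OO/\OO$. By Lemma \ref{lem:ideal}, every point of $\TT$ lies within $C_1\ell_i^{-j_i/k}\leq1/M$ of the $i$-th coset.

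\medskip
\textbf{Step 3. The cubes come close to half of the torus.} Let $X$ be the set of points of $\TT$ lying within $(r+1)/M$ of some $\xi(e,\varepsilon)$. Take $\delta_1,\ldots,\delta_r$ as in Lemma \ref{lem:cube} for this set. By Step 2, there is an $e$ such that $\delta_i(e)$ is within $1/M$ of $\delta_i$ for every $i$.

If $x$ is within $1/M$ of $\xi(e,0)$, then \eqref{eq:cube} shows that $x+\sum\varepsilon_i\delta_i\in X$ for every $\varepsilon$. Hence
\[
\vol(X)^{2^r}\geq C_0M^{-k}\geq2^{-2^r},
\]
and so $\vol(X)\geq\frac12$.

\medskip
\textbf{Step 4. A small root.} We apply Lemma \ref{lem:dilate} to the ball $\mathcal B$ of radius $\eta$ centered at the image of the scalar $3\eta\in K_\R$. The exceptional set has volume at most $C_22^s/(\eta^kw^s)=\frac14$. So there are $x\in X$ and $V\in\mathcal V$ with $Vx\in\mathcal B$. Let $\xi(e,\varepsilon)$ be within $(r+1)/M$ of $x$. By \eqref{eq:gen},
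\[
\|V\|\,\frac{r+1}{M}\leq(C_1y)^{sw}\,\frac sM=\eta.
\]
Thus $V\xi(e,\varepsilon)$ has a representative $\zeta\in K_\R$ with $\|\zeta-3\eta\|\leq2\eta$. In particular, $\eta\leq|\tau\zeta|\leq5\eta$ for all $\tau$.

Put $q=q_e/V\in\OO$ and $n=q\zeta$. Since $\zeta\equiv n(e,\varepsilon)/q$ modulo $\OO$, we have $n\in\OO$ and $n\equiv n(e,\varepsilon)\bmod q$. Therefore $q\mid f(n)$. When $K=\Q$, both $q$ and $\zeta$ are positive, and so is $n$.

As $q$ is a product of our generators and contains the factor $\gamma^{Ge}$, \eqref{eq:gen} gives $|\tau q|\geq2^J\geq M\geq s/\eta$. Hence $|\tau n|\geq s$ for all $\tau$. It follows that $f(n)\neq0$ for large $s$, and that
\begin{equation}\label{eq:height}
s^k\leq H(n)=\Nm n\leq(5\eta)^k\Nm q.
\end{equation}

\medskip
\textbf{Step 5. The radical and the height.} Since $q\mid f(n)$, \eqref{eq:height} yields
\[
\rad f(n)\leq\rad(q)\,\frac{\Nm f(n)}{\Nm q}\ll y^{s+r+1}\eta^kH(n)^{d-1}\ll y^{r+1}4^{-s}H(n)^{d-1}.
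\]
By \eqref{eq:sizes}, $y^{r+1}=\exp(O(\log^2s))$. So for large $s$,
\begin{equation}\label{eq:gain}
\rad f(n)<2^{-s}H(n)^{d-1}.
\end{equation}

It remains to bound $H(n)$ in terms of $s$. We have
\[
\log H(n)\leq\log\Nm q_e\leq\Big(2GJ+sw+\sum_{i=1}^r(h_i+j_i)\Big)\log y.
\]
Here $G\leq y^r$ and $j_i\leq J\leq(y(C_1M)^k)^r$. Also $h_i\ll G$, because $\ell_i^{h_i}\leq\Nm(\gamma^G-1)$ and $\gamma$ is fixed. By \eqref{eq:sizes}, we conclude that
\[
\log\log H(n)\ll r\log M\ll s^2\log^3s.
\]
The function $t^{1/2}(\log t)^{-3/2}$ is increasing for large $t$, so $\Phi(H(n))\ll s$. With \eqref{eq:gain}, this gives the desired inequality. Finally, $H(n)\to\infty$ as $s\to\infty$ by \eqref{eq:height}, so we obtain infinitely many $n$.
\end{proof}

As a first consequence, every identity that is extremal for the Mason--Stothers theorem specializes to good $ABC$ triples.

\begin{corollary}
Let $a,b,c\in\Z[t]$ be nonzero, coprime in $\Q[t]$, and of maximal degree $m\geq1$, with $a+b=c$. Suppose $abc$ has exactly $m+1$ distinct roots. Then for infinitely many $n\in\Z$, removing the common factor from $(a(n),b(n),c(n))$ gives a good $ABC$ triple.
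\end{corollary}

\begin{proof}
The common factor is bounded, so the largest entry has absolute value $\gg n^m$. By Theorem \ref{thm:poly}, the radical is $o(n^m)$ along a sequence of positive integers $n$.
\end{proof}

\section{Infinitely Many Good Specializations}\label{sec:good}

We now combine the results of the last two sections.

\begin{proof}[Proof of Theorem \ref{thm:1}]
The polynomial $P=4A^3+27B^2$ has $\mu\geq2$ distinct roots by Lemma \ref{lem:mason}. We apply Theorem \ref{thm:poly} to $P$ and to the progression of Lemma \ref{lem:tors}. By Lemma \ref{lem:spec}, there are $\kappa_0>0$ and infinitely many $n>0$ for which $E=\EE_n$ has the required torsion subgroup and satisfies
\[
N_E\ll n^{\mu-1}\exp(-\kappa_0\Phi(n))\qquad\text{and}\qquad\mathcal H(E)\gg n^D.
\]
Write $\sigma=\sigma(\EE)$, so that $D=\sigma(\mu-1)$. Then
\[
\mathcal H(E)\gg N_E^\sigma\exp(\sigma\kappa_0\Phi(n)).
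\]
The $j$-invariant of $\EE$ is not constant, so each isomorphism class occurs for only finitely many $n$. Thus $N_E\to\infty$ by Shafarevich's theorem. For large $n$ we have $N_E\leq n^\mu$, and hence $\Phi(N_E)\leq2\Phi(n)$. The theorem follows with $\kappa=\sigma\kappa_0/3$.
\end{proof}

\begin{corollary}\label{cor:converse}
Assume the $ABC$ conjecture, and let $\EE$ be a semistable family. Then
\[
\limsup_{|n|\to\infty}\frac{\log\mathcal H(\EE_n)}{\log N_{\EE_n}}=\sigma(\EE),
\]
and $\EE_n$ is good for infinitely many $n\in\Z$ if and only if $\sigma(\EE)=6$.
\end{corollary}

\begin{proof}
By \eqref{eq:GL} and Lemma \ref{lem:spec}, the limit superior is at most $\sigma(\EE)$. The remaining assertions follow from Theorem \ref{thm:1} and Lemma \ref{lem:mason}.
\end{proof}

\begin{example}
The family \eqref{eq:birch} comes from an identity of Birch \cite{BCHS}, which reads
\[
4A^3+27B^2=3^6(3t^6+14t^3+27).
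\]
The cube of a root of this sextic is $(-7\pm4\sqrt{-2})/3$. This number has norm $9$, so it is not a cube in $\Q(\sqrt{-2})$, and the sextic is irreducible. The factor $t^9+6t^6+15t^3+12$ of $A$ is Eisenstein at $3$. Thus the sextic does not divide $A$, and $A$ and $B$ are coprime. Since $D=30$ and $\mu=6$, we have $\sigma(\EE)=6$.
\end{example}

\begin{example}
Let $T\neq C_5$ be one of the groups in Mazur's theorem, and let $A_T$, $B_T$, and $n_T$ be as in \cite{Ba}. By Proposition 3.1 and the tables of that paper,
\[
y^2=x^3-27A_T(210t,1)x-54B_T(210t,1)
\]
is a semistable family with $D=n_T$ and $\mu=n_T/6+1$. Its specializations at positive integers have torsion subgroup $T$ \cite[Theorem 3.3]{Ba}.

For $T=C_5$, take a short Weierstrass model of $y^2+(1-t)xy-ty=x^3-tx^2$. It is a semistable family with $D=12$ and $\mu=3$. The point $(0,0)$ has order $5$, and the fiber at $t=2^{15}$ has torsion subgroup $C_5$ by the same theorem, so the family does too.

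All fifteen families have Szpiro ratio $6$. Theorem \ref{thm:1} thus recovers the main theorem of \cite{Ba}, using only integer parameters.
\end{example}

\section{Good Elliptic Curves Arising from Binary Forms}\label{sec:forms}

For a binary form $F$ of degree $d$ without repeated factors, the analogue of \eqref{eq:GL} has exponent $d-2-\epsilon$ \cite{Gr}. We show that this $\epsilon$ is needed whenever $F$ has a factor of small degree. A linear factor is handled by Theorem \ref{thm:poly}. The other cases use the classical device of lifting the exponent, on a torus or on a curve of genus one; compare \cite{GT,BY}.

\begin{theorem}\label{thm:forms}
Let $F\in\Z[x,y]$ be a form of degree $d\geq3$ without repeated factors. Suppose $F$ has an irreducible factor over $\Q$ of degree at most $4$. Then for each $\epsilon>0$, there are infinitely many coprime pairs $(a,b)$ with $F(a,b)\neq0$ and
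\[
\rad F(a,b)<\epsilon\max\{|a|,|b|\}^{d-2}.
\]
\end{theorem}

\begin{proof}
Write $F=F_1F_2$ in $\Z[x,y]$, where $F_1$ is primitive and irreducible of degree at most $4$. We abbreviate $H=\max\{|a|,|b|\}$. The assertion is unaffected by a substitution from $\mathrm{GL}_2(\Z)$.

\medskip
\textbf{Case 1.} Suppose $\deg F_1=1$. We may assume $F_1=y$. Then $F(x,1)$ has $d-1\geq2$ distinct roots, and we take $(a,b)=(n,1)$ with $n$ as in Theorem \ref{thm:poly}.

\medskip
In the remaining cases, we may assume $F(1,0)\neq0$. We fix a prime $\ell\geq5$, not dividing $F(1,0)$, such that $F(x,1)$ has $d$ distinct roots modulo $\ell$. Then $F(x,1)$ splits over $\Z_\ell$.

\medskip
\textbf{Case 2.} Suppose $\deg F_1=2$. Let $\alpha,\alpha'\in\Z_\ell$ be the roots of $F_1(x,1)$, and let $\theta\in\Z_\ell$ be a root of $F_2(x,1)$. The map $\psi(x)=(x-\alpha)/(x-\alpha')$ belongs to $\mathrm{PGL}_2(\Z_\ell)$. By Hilbert's Theorem 90, it takes $\mathbb P^1(\Q)$ bijectively to the group of elements of norm one in $\Q(\alpha)$.

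The element $\gamma=\psi(1/\ell)$ has $v_\ell(\gamma-1)=1$, so its powers are dense in $1+\ell\Z_\ell$. Fix an integer $x_0\equiv\theta\bmod\ell$. For each $i\geq1$, there are infinitely many $j$ with $\gamma^j\psi(x_0)\equiv\psi(\theta)\bmod\ell^i$. For such $j$, choose coprime $a,b$ with $\psi(a/b)=\gamma^j\psi(x_0)$. These points are distinct, so $F(a,b)\neq0$ for all but finitely many of them. Moreover, $a\equiv\theta b\bmod\ell^i$, and hence $\ell^i\mid F_2(a,b)$.

Let $\mathfrak p$ be a prime of $\Q(\alpha)$ at which $F_1(1,0)$, $\alpha-\alpha'$, $\gamma$, and $\psi(x_0)$ are units. If $\mathfrak p$ divided $F_1(a,b)$, it would divide both $a-\alpha b$ and $a-\alpha'b$, since their quotient is a unit at $\mathfrak p$. It would then divide both $a$ and $b$, which is impossible. Thus $\rad F_1(a,b)$ is bounded independently of $i$ and $j$, and
\[
\rad F(a,b)\ll\ell^{-i}H^{d-2}.
\]
It now suffices to take $i$ large.

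\medskip
\textbf{Case 3.} Suppose $\deg F_1$ is $3$ or $4$, and let $e$ be $3$ or $2$, respectively. In both cases $(\deg F_1)/e=\deg F_1-2$. Let $\theta\in\Z_\ell$ be a root of $F_1(x,1)$, and choose $x_0\in\Z$ with $v_\ell(x_0-\theta)=e$. Then $F_1(x_0,1)=c\ell^e$ for an integer $c$ prime to $\ell$.

The smooth projective curve $C/\Q$ given by $cz^e=F_1(x,1)$ has genus one and good reduction at $\ell$. We make it an elliptic curve over $\Q_\ell$ with origin $R=(\theta,0)$. The rational point $Q=(x_0,\ell)$ is a nonzero element of the kernel of reduction, which is isomorphic to $\Z_\ell$. Hence the points $Q_i=[\ell^{2i}]Q$ are distinct and tend to $R$.

We claim that $Q_i\in C(\Q)$. The divisor of $x-\theta$ is $e(R)-D_\infty$, where $D_\infty$ is the polar divisor of $x$. Since $\ell^{2i}\equiv1\bmod e$, we have
\[
(Q_i)\sim\ell^{2i}(Q)-(\ell^{2i}-1)(R)\sim\ell^{2i}(Q)-\frac{\ell^{2i}-1}{e}D_\infty.
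\]
The last divisor has degree one and is defined over $\Q$. By Riemann--Roch, it is equivalent to a unique point, and that point is rational. This proves the claim.

Write $x(Q_i)=a/b$ in lowest terms. Then $F(a,b)\neq0$ for large $i$, and $F_1(a,b)=cZ^e$ with $Z=z(Q_i)b^{(\deg F_1)/e}\in\Q$. As $(cZ)^e=c^{e-1}F_1(a,b)$, the number $cZ$ is an integer divisible by every prime factor of $F_1(a,b)$. We have $|Z|\ll H^{\deg F_1-2}$, and $v_\ell(Z)\to\infty$ as $i\to\infty$. Therefore
\[
\rad F(a,b)\leq\rad(cZ)\,|F_2(a,b)|\ll\ell^{-v_\ell(Z)}H^{d-2}=o(H^{d-2}).\qedhere
\]
\end{proof}

For the application, we use the families with constant $m$-torsion of Rubin and Silverberg \cite{RS3,RS2}, in the form given by Fisher \cite[Section 8 and Theorem 13.2]{Fi}. For $m\in\{2,3\}$ and each $E_0/\Q$, there are coprime binary forms $A$ and $B$ over $\Q$, of degrees $2(m-1)$ and $3(m-1)$, with the following properties. First, $4A^3+27B^2$ is a nonzero constant times $F^m$, where $F$ is a form of degree $m+1$ without repeated factors. Second, for $a,b\in\Q$ with $F(a,b)\neq0$, the curve
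\[
E_{a,b}:y^2=x^3+A(a,b)x+B(a,b)
\]
satisfies $E_{a,b}[m]\cong E_0[m]$ as Galois modules.

\begin{proof}[Proof of Theorem \ref{thm:3}]
After replacing $(A,B)$ by $(u^4A,u^6B)$ for a suitable integer $u$ and rescaling $F$, we may assume that all three forms have integer coefficients. Let $a,b$ be coprime integers with $F(a,b)\neq0$, and put $H=\max\{|a|,|b|\}$. The forms $A$ and $B$ have no common zero on $\mathbb P^1$. So $\gcd(A(a,b),B(a,b))$ divides a fixed positive integer, and $\max\{|A(a,b)|^3,B(a,b)^2\}\asymp H^{6(m-1)}$. By Lemma \ref{lem:spec},
\[
\frac{\mathcal H(E_{a,b})}{N_{E_{a,b}}^6}\asymp\left(\frac{H^{m-1}}{\rad F(a,b)}\right)^6.
\]
Since $\deg F=m+1\in\{3,4\}$, Theorem \ref{thm:forms} shows that the right side is unbounded. In particular, the good curves $E_{a,b}$ fall into infinitely many isomorphism classes.
\end{proof}

For $m=4$ and $m=5$ there are similar families, in which $F$ has degree $6$ and $12$, respectively. These forms are irreducible for a general $E_0$, so Theorem \ref{thm:forms} does not apply. We do not know whether Theorem \ref{thm:3} holds in these two cases.

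\end{document}
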